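\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\title{\boldmath\bf A short proof of the determinant formula for the elliptic
hypergeometric integrals of type $BC_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\boldsymbol}
\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the Ito--Noumi determinant formula for
the elliptic hypergeometric integrals of type $BC_n$. The spaces of symmetric theta
functions carry canonical volume forms, and these are compatible with fixing one
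variable at an arbitrary point. This fact yields the $q$-difference equation of the
determinant directly, without interpolation functions or coefficient matrices.
The remaining constant is found from a Poisson kernel on the real torus.
\end{abstract}

\tableofcontents

\section{Introduction}\label{section:1}

The aim of this paper is to simplify the proof of the determinant formula of Ito and
Noumi \cite[Theorem 1.1]{IN}. We first state the formula, and then compare the two proofs.

Let $p,q,t\in\bC^\ast$ have absolute value less than $1$. With
$(u;p)_\infty=\prod_{i\ge0}(1-p^iu)$, put
\begin{gather*}
\theta(u;p)=(u;p)_\infty(p/u;p)_\infty,\qquad
\Gamma(u)=\Gamma(u;p,q)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/u}{1-p^iq^ju},\\
e(u,v;p)=u^{-1}\theta(uv;p)\theta(u/v;p),\qquad
\kappa=(p;p)_\infty(q;q)_\infty .
\end{gather*}
A function with $\pm$ in its argument stands for the product over all choices of signs.
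The definitions give
\begin{equation}\label{eq:basic}
\begin{gathered}
\theta(pu;p)=\theta(u^{-1};p)=-u^{-1}\theta(u;p),\qquad
\Gamma(qu)=\theta(u;p)\Gamma(u),\\
\Gamma(u)\Gamma(pq/u)=1,\qquad
1/\Gamma(u^{\pm1})=\theta(u;p)\theta(u^{-1};q).
\end{gathered}
\end{equation}

\subsection{The integrals and the interpolation bases}

For $a=(a_1,\ldots,a_m)$ with $0<|a_k|<1$, the weight function
\[
\Phi_n(z;a)=\prod_{i=1}^{n}\frac{\prod_{k=1}^{m}\Gamma(a_kz_i^{\pm1})}{\Gamma(z_i^{\pm2})}
\prod_{1\le i<j\le n}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}
\]
is holomorphic near the torus $\bT^n=\{|z_1|=\cdots=|z_n|=1\}$. It is invariant under the
group $W_n$ of permutations and inversions of $z_1,\ldots,z_n$. We integrate it against
$\omega_n=\prod_i dz_i/(2\pi\sqrt{-1}z_i)$.

For $s\ge1$, let $\cH^{(p)}_{s-1,n}$ be the space of $W_n$-invariant holomorphic functions
on $(\bC^\ast)^n$ that are multiplied by $(pz_i^2)^{-s+1}$ under each shift $z_i\to pz_i$.
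Let $\bN=\{0,1,\ldots\}$ and
\[
Z_{s,n}=\{\mu\in\bN^s\mid \mu_1+\cdots+\mu_s=n\},\qquad
N_{s,n}=\#Z_{s,n}=\binom{n+s-1}{s-1}.
\]
With $N_{0,n}=\delta_{n,0}$ and $N_{s,-1}=0$ we have, for $s\ge1$ and $n\ge0$,
\begin{equation}\label{eq:N}
N_{s,n}=N_{s-1,n}+N_{s,n-1},\qquad
s\sum_{i=0}^{n-1}N_{s,n-1-i}=sN_{s+1,n-1}=nN_{s,n}.
\end{equation}
For $x\in(\bC^\ast)^s$ and $\nu\in Z_{s,n}$, let $(x)_{t,\nu}\in(\bC^\ast)^n$ be the
concatenation of the progressions $(x_k,tx_k,\ldots,t^{\nu_k-1}x_k)$, $k=1,\ldots,s$.
The {\em interpolation basis} $\{E_\mu(x;z;p)\}_{\mu\in Z_{s,n}}$ of $\cH^{(p)}_{s-1,n}$ is
defined by $E_\mu(x;(x)_{t,\nu};p)=\delta_{\mu,\nu}$. Lemma \ref{lem:eval} will show that it
exists precisely when
\begin{equation}\label{eq:Delta}
\Delta_{s,n}(x;p)=\prod_{\substack{i,j\ge0\\ i+j<n}}\ \prod_{1\le k<l\le s}
e(t^ix_k,t^jx_l;p)^{N_{s-1,n-1-i-j}}
\end{equation}
is nonzero. Such $x$ are called generic (for the base $p$).

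\subsection{The determinant formula}

Let $r,n\ge1$ and $m=2r+4$. For $x,y\in(\bC^\ast)^r$, generic for $p$ and $q$ respectively,
let $K(a;x,y)$ be the matrix with entries
\[
K_{\mu,\nu}(a;x,y)=\int_{\bT^n}E_\mu(x;z;p)E_\nu(y;z;q)\Phi_n(z;a)\,\omega_n
\qquad(\mu,\nu\in Z_{r,n}).
\]

\begin{thm}[Ito--Noumi]\label{thm:main}
If $|a_k|<1$ for all $k$ and $a_1\cdots a_mt^{2n-2}=pq$, then
\[
\det K(a;x,y)=
\frac{(2^nn!/\kappa^n)^{\binom{n+r-1}{r-1}}}{\Delta_{r,n}(x;p)\,\Delta_{r,n}(y;q)}
\prod_{i=0}^{n-1}\bigg(\frac{\Gamma(t^{i+1})^r}{\Gamma(t)^r}
\prod_{1\le k<l\le m}\Gamma(t^ia_ka_l)\bigg)^{\binom{n-i+r-2}{r-1}}.
\]
\end{thm}

\begin{rem}
For $r=n=1$ this is Spiridonov's elliptic beta integral \cite{S}. For $r=1$ it is the
elliptic Selberg integral, proposed by van Diejen and Spiridonov \cite{vDS}, proved by
Rains \cite{R} and proved again in \cite{INSel}. For $n=1$ it is a determinant of Rains and
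Spiridonov \cite{RS}. None of these cases is assumed below. An earlier determinant formula
of the same kind, for $q$-hypergeometric integrals of type $A$, is due to Tarasov and
Varchenko \cite{TV}.
\end{rem}

\subsection{Relation to earlier work}

The only earlier proof for general $(r,n)$ known to us is that of \cite{IN}. We keep its
outline, which goes back to Aomoto \cite{A}: a difference equation determines the
determinant up to a constant, and a limit determines the constant. From \cite{IN} we also
take the operator $\nabla$ of Section \ref{section:3}, the vanishing of its coefficients on
geometric progressions, and the block recursion in $(r,n)$ at $a_1a_2=1$. Limits at
$a_1a_2=1$ were used before in \cite{R,RS,INSel}. The antisymmetry argument in Lemma
\ref{lem:nabla} is used in one variable in \cite{RS}, where the resulting kernel vector is
also turned into relations between minors. The principle of computing a determinant of
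integrals from the determinant of a de Rham complex is classical; see Loeser and Sabbah
\cite{LS}.

The simplification comes from Lemma \ref{lem:volume}, which says that the exact sequence
obtained by setting $z_1=u$ preserves volume for every $u$. In \cite{IN} the difference
equation is reached through the theory of interpolation functions \cite{INSl}, their special
values, their transition matrices and their reduction modulo $\nabla$. That route uses
elliptic partial fraction identities, and gives the coefficient matrices explicitly.
Here these steps are replaced by one telescoping product (Lemma \ref{lem:detnabla}), and no
summation identity is needed. Lemma \ref{lem:volume} also gives the factors $\Delta_{r,n}$,
which \cite{IN} quotes from \cite[Theorem 4.1]{INSl}.

The analysis is shorter as well. We need no $p$-difference equations, and the parameters
never leave the unit disc. The integrals therefore do not have to be continued along deformed
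cycles, and no residues are taken.

\subsection{Plan of this paper}

Section \ref{section:2} introduces the volume forms and reduces Theorem \ref{thm:main} to an
identity $D_{r,n}=L_{r,n}$ that does not involve $x$ and $y$. Section \ref{section:3} shows
that $D_{r,n}/L_{r,n}$ does not depend on $a$. Section \ref{section:4} shows that this
constant is $1$.

\section{Volume forms on the spaces of theta functions}\label{section:2}

In this section and the next, $\theta(u)$ and $e(u,v)$ have base $p$, and
$V_{s,n}=\cH^{(p)}_{s-1,n}$. We put $V_{s,0}=\bC$ for $s\ge0$, and $V_{0,n}=0$ for $n\ge1$.

\subsection{Definition of the volume}

The Laurent coefficients of an element of $V_{s,1}$ satisfy $c_{-j}=c_j$ and
$c_{j+2s-2}=p^{j+s-1}c_j$, so $\dim V_{s,1}\le s$. By \eqref{eq:basic}, $e(u,v)$ is
antisymmetric and lies in $V_{2,1}$ as a function of either variable. Since it is not
identically zero, $V_{2,1}$ has a basis $(\alpha,\beta)$ with
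\begin{equation}\label{eq:ab}
e(u,v)=\beta(u)\alpha(v)-\alpha(u)\beta(v).
\end{equation}
Two such bases differ by an element of $SL_2(\bC)$, and an arbitrary basis satisfies
\eqref{eq:ab} up to a constant factor. As $\alpha/\beta$ is not constant, the functions
$\alpha^{k-1}\beta^{s-k}$ $(1\le k\le s)$ form a basis of $V_{s,1}$. The space $V_{s,n}$
consists of the symmetric tensors in $V_{s,1}^{\otimes n}$, so it has the basis
\[
M_\mu(z)=\sum_{(k_1,\ldots,k_n)}\ \prod_{i=1}^n\alpha(z_i)^{k_i-1}\beta(z_i)^{s-k_i}
\qquad(\mu\in Z_{s,n}),
\]
where the sum is over the sequences in which each $k$ occurs $\mu_k$ times. We order
$Z_{s,n}$ lexicographically, so that the indices with $\mu_1=0$ come first.

For an ordered family $\bs f$ of $N_{s,n}$ elements of $V_{s,n}$, define its {\em volume}
$[\bs f]$ as its determinant with respect to $(M_\mu)$; an empty determinant is $1$. The
volume does not depend on the choice of $(\alpha,\beta)$ in \eqref{eq:ab}. Indeed, a change
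of this choice acts on $V_{s,n}$ through a representation of $SL_2(\bC)$. This
representation has determinant $1$, because $SL_2(\bC)$ is its own commutator subgroup.

\subsection{Fixing one variable}

For $u\in\bC^\ast$ define $\iota_u:V_{s-1,n}\to V_{s,n}$ and $\rho_u:V_{s,n}\to V_{s,n-1}$ by
\[
(\iota_uf)(z)=f(z)\prod_{i=1}^ne(u,z_i),\qquad \rho_uh=h(u,\,\cdot\,).
\]

\begin{lem}\label{lem:volume}
For $s,n\ge1$ and every $u\in\bC^\ast$, the sequence
\[
0\longrightarrow V_{s-1,n}\xrightarrow{\ \iota_u\ }V_{s,n}
\xrightarrow{\ \rho_u\ }V_{s,n-1}\longrightarrow0
\]
is exact. If $\bs f$ consists of $N_{s-1,n}$ elements of $V_{s-1,n}$ and $\bs h$ of
$N_{s,n-1}$ elements of $V_{s,n}$, then
\begin{equation}\label{eq:volume}
[\iota_u\bs f,\bs h]=[\bs f]\,[\rho_u\bs h].
\end{equation}
\end{lem}

\begin{proof}
Choose $v$ with $e(v,u)\ne0$, and take $\alpha=e(u,\cdot)$ and $\beta=e(v,\cdot)/e(v,u)$.
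Then $\alpha(u)=0$ and $\beta(u)=1$. So $(\alpha,\beta)$ is a basis, and evaluation at $u$
shows that it satisfies \eqref{eq:ab} with constant factor $1$. For this basis
$M_{(0,\mu')}=\iota_uM_{\mu'}$, and $\rho_uM_\mu=M_{\mu-\ep_1}$ if $\mu_1>0$, where
$\ep_1=(1,0,\ldots,0)$. Since $\rho_u\iota_u=0$, both assertions follow.
\end{proof}

We call a basis $(\iota_u\bs f,\bs h)$ {\em adapted to} $u$ if $[\bs f]=[\rho_u\bs h]=1$.
Such a basis has volume $1$.

\begin{lem}\label{lem:endo}
Let $s\ge2$ and $n\ge0$, and let $A$ be an endomorphism of $V_{s,n}$. Suppose that
$u_i,v_i\in\bC^\ast$ and $c_i\in\bC$ $(0\le i\le n)$ are such that
\[
\varphi(u_0,\ldots,u_{i-1},\,\cdot\,)=\iota_{u_i}f
\quad\Longrightarrow\quad
(A\varphi)(v_0,\ldots,v_{i-1},\,\cdot\,)=c_i\,\iota_{v_i}f
\]
for all $i$, all $\varphi\in V_{s,n}$ and all $f\in V_{s-1,n-i}$. Then
$\det A=\prod_{i=0}^nc_i^{N_{s-1,n-i}}$.
\end{lem}

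\begin{proof}
The case $i=0$ says that $A\iota_{u_0}=c_0\iota_{v_0}$, which settles $n=0$. For $n\ge1$ it
implies, by exactness, that $\rho_{v_0}A=A'\rho_{u_0}$ for an endomorphism $A'$ of
$V_{s,n-1}$. Apply $A$ to a basis adapted to $u_0$ and use \eqref{eq:volume} at $v_0$. This
gives $\det A=c_0^{N_{s-1,n}}\det A'$. As $\rho_{u_0}$ is surjective, $A'$ satisfies the
hypothesis with $(u_i,v_i,c_i)_{1\le i\le n}$, and we conclude by induction.
\end{proof}

\begin{lem}\label{lem:eval}
For a basis $(g_\mu)$ of $V_{s,n}$ of volume $1$ we have
$\det\big(g_\mu((x)_{t,\nu})\big)_{\mu,\nu}=\Delta_{s,n}(x;p)$. Hence the interpolation basis
exists if and only if $\Delta_{s,n}(x;p)\neq0$, and its volume is $1/\Delta_{s,n}(x;p)$.
\end{lem}

\begin{proof}
Call the determinant $d_{s,n}(x)$. It equals $1$ if $s=0$ or $n=0$. Otherwise write
$x=(x_1,x')$ and use a basis adapted to $x_1$. The functions $\iota_{x_1}f$ vanish at the
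points with $\nu_1>0$, so the matrix is block triangular. In the first diagonal block, the
column $\nu=(0,\nu')$ has the factor $\prod_{l\ge2}\prod_{0\le j<\nu_l}e(x_1,t^jx_l)$. There
are $N_{s-1,n-1-j}$ such columns with $\nu_l>j$. Therefore
\[
d_{s,n}(x)=d_{s-1,n}(x')\,d_{s,n-1}(tx_1,x')
\prod_{l=2}^s\prod_{j=0}^{n-1}e(x_1,t^jx_l)^{N_{s-1,n-1-j}}.
\]
The product \eqref{eq:Delta} obeys the same recursion. Its factors with $k=1$, $i=0$ are
displayed above, those with $k=1$, $i\ge1$ occur in $\Delta_{s,n-1}(tx_1,x';p)$, and those
with $k\ge2$ split according to the first identity in \eqref{eq:N}.
\end{proof}

\subsection{Reformulation of the theorem}

For $r,n\ge0$ and $m=2r+4$, take bases $(f_\mu)$ of $\cH^{(p)}_{r-1,n}$ and $(g_\nu)$ of
$\cH^{(q)}_{r-1,n}$, both of volume $1$. For $0<|a_k|<1$ define
\begin{gather*}
I_n(h;a)=\frac{\kappa^n\Gamma(t)^n}{2^nn!}\int_{\bT^n}h(z)\Phi_n(z;a)\,\omega_n,\qquad
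D_{r,n}(a)=\det\big(I_n(f_\mu g_\nu;a)\big)_{\mu,\nu},\\
L_{r,n}(a)=\prod_{i=0}^{n-1}\Big(\Gamma(t^{i+1})^r
\prod_{1\le k<l\le m}\Gamma(t^ia_ka_l)\Big)^{N_{r,n-1-i}}.
\end{gather*}
Here $I_0(h;a)=h$, so $D_{r,0}=D_{0,n}=1$. Put
\[
U_{r,n}=\{a\in(\bC^\ast)^{m}\mid |a_k|<1\ (1\le k\le m),\ \ a_1\cdots a_mt^{2n-2}=pq\}.
\]

\begin{thm}\label{thm:DL}
We have $D_{r,n}=L_{r,n}$ on $U_{r,n}$.
\end{thm}

This implies Theorem \ref{thm:main}. Indeed, Lemma \ref{lem:eval} gives
\[
\Big(\frac{\kappa^n\Gamma(t)^n}{2^nn!}\Big)^{N_{r,n}}\det K(a;x,y)
=\frac{D_{r,n}(a)}{\Delta_{r,n}(x;p)\Delta_{r,n}(y;q)},
\]
and the powers of $\Gamma(t)$ match by the second identity in \eqref{eq:N}. We may divide by
$\Gamma(t)$. For $n\ge2$ the hypotheses force $|pq|<|t|<1$, so that $\Gamma(t)\neq0$. For
$n=1$ Theorem \ref{thm:main} does not involve $t$, and we may choose $t$ in this range.

\section{\boldmath The $q$-difference equation of the determinant}\label{section:3}

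Let $r,n\ge1$. In Subsections \ref{ss:nabla} and \ref{ss:det} we assume that
\begin{equation}\label{eq:balp}
0<|a_k|<1\quad(1\le k\le m),\qquad a_1\cdots a_mt^{2n-2}=p.
\end{equation}
Let $T_ka$ be the result of replacing $a_k$ by $qa_k$. Then $T_ka\in U_{r,n}$ for every $k$.

\subsection{The coboundary operator}\label{ss:nabla}

Put
\[
F_i^+(z)=\frac{\prod_{k=1}^m\theta(a_kz_i)}{z_i^{\,r}\,\theta(z_i^2)}
\prod_{j\ne i}\frac{\theta(tz_iz_j^{\pm1})}{\theta(z_iz_j^{\pm1})},
\]
and let $F_i^-$ be obtained from $F_i^+$ by $z_i\to z_i^{-1}$. For
$\varphi\in V_{r+1,n-1}$ define
\[
(\nabla\varphi)(z)=\sum_{i=1}^n\big(F_i^+(z)+F_i^-(z)\big)\varphi(z_{\hat\imath}),
\]
where $z_{\hat\imath}$ is $z$ with $z_i$ omitted.

\begin{lem}\label{lem:nabla}
We have $\nabla\varphi\in V_{r+1,n}$, and $I_n(g\nabla\varphi;a)=0$ for all
$g\in\cH^{(q)}_{r-1,n}$.
\end{lem}

\begin{proof}
The function $\nabla\varphi$ is $W_n$-invariant. By \eqref{eq:basic} and \eqref{eq:balp},
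$F_i^+$ and $F_i^-$ are multiplied by $(pz_i^2)^{-r}$ under $z_i\to pz_i$, and are unchanged
under $z_j\to pz_j$ for $j\ne i$. So $\nabla\varphi$ has the required quasi-periodicity. Its
poles are at most simple, and lie on the divisors $z_i^2\in p^{\bZ}$,
$z_iz_j\in p^{\bZ}$ and $z_i/z_j\in p^{\bZ}$. Each component of these is fixed pointwise by
a reflection in $W_n\ltimes(p^{\bZ})^n$. For general $v$, the function
$\nabla\varphi/\prod_ie(v,z_i)^r$ has the same order there as $\nabla\varphi$. It is
invariant under this group, so the order is even. Hence $\nabla\varphi$ has no poles.

For the second assertion it suffices, by the symmetry $z_i\to z_i^{-1}$, to show that
$F_i^+g\Phi_n$ has mean zero in $u=z_i\in\bT$ when the other variables are fixed on $\bT$.
By \eqref{eq:basic} this function is, up to a factor independent of $u$,
\[
H(u)=u^{-r}\theta(u^{-2};q)\,g(z)\cdot B(qu)B(u^{-1})\prod_{j\ne i}\theta(u^{-1}z_j^{\pm1};q),
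\qquad B(u)=\prod_{k}\Gamma(a_ku)\prod_{j\ne i}\Gamma(tuz_j^{\pm1}).
\]
It is holomorphic on $1\le|u|\le|q|^{-1}$. The substitution $u\to1/(qu)$ multiplies
$u^{-r}\theta(u^{-2};q)$ by $-(qu^2)^{r-1}$, multiplies $g$ by $(qu^2)^{1-r}$, and preserves
the rest. Thus $H(1/(qu))=-H(u)$, and the constant Laurent coefficient of $H$ is zero.
\end{proof}

\subsection{Derivation of the difference equation}\label{ss:det}

Put
\[
\Theta_k(a)=\prod_{i=0}^{n-1}\prod_{l\ne k}\theta(t^ia_ka_l)^{N_{r,n-1-i}},
\qquad\text{so that}\qquad L_{r,n}(T_ka)=\Theta_k(a)L_{r,n}(a).
\]
By \eqref{eq:balp} all the arguments satisfy $|p|<|t^ia_ka_l|<1$, so $\Theta_k(a)\ne0$. In
the same way, if $n\ge2$ then $\theta(t^j)\ne0$ for $1\le j\le n$.

\begin{lem}\label{lem:detnabla}
Suppose that $t^ja_k^2\notin p^{\bZ}$ for $0\le j\le 2n-2$. Then the endomorphism
$\rho_{a_k}\nabla$ of $V_{r+1,n-1}$ has determinant $\tau\,a_k^{-nN_{r,n}}\Theta_k(a)$, where
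$\tau\ne0$ does not depend on $k$.
\end{lem}

\begin{proof}
Write $u=a_k$. We apply Lemma \ref{lem:endo} with $u_i=t^iu$ and $v_i=t^{i+1}u$ for
$0\le i\le n-1$. So suppose that
$\varphi(u,tu,\ldots,t^{i-1}u,\,\cdot\,)=\iota_{t^iu}f$, and evaluate $\nabla\varphi$ at
\[
z=(u,tu,\ldots,t^iu,w),\qquad w=(w_1,\ldots,w_{n-1-i}).
\]
For general $w$ no denominator vanishes. All terms but one are zero:
\begin{itemize}
\item for $j>i+1$ we have $\varphi(z_{\hat\jmath})=0$, because
$\rho_{t^iu}\iota_{t^iu}=0$;
\item for $j\le i+1$, $F_j^-$ has the vanishing factor $\theta(a_k/z_1)$ if $j=1$, and
$\theta(tz_{j-1}/z_j)$ if $j>1$;
\item for $j\le i$, $F_j^+$ has the vanishing factor $\theta(tz_j/z_{j+1})$.
\end{itemize}
The remaining term is $F_{i+1}^+(z)\,(\iota_{t^iu}f)(w)$. Each $w_j$ contributes to
$F_{i+1}^+$ the factor $t\,e(t^{i+1}u,w_j)/e(t^iu,w_j)$. Hence
$(\nabla\varphi)(z)=c_i\,(\iota_{t^{i+1}u}f)(w)$, where
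\begin{align*}
c_i&=t^{n-1-i}\,\frac{\prod_{l=1}^m\theta(t^iua_l)}{(t^iu)^r\,\theta(t^{2i}u^2)}
\prod_{j=0}^{i-1}\frac{\theta(t^{i+j+1}u^2)\,\theta(t^{i-j+1})}
{\theta(t^{i+j}u^2)\,\theta(t^{i-j})}\\
&=t^{n-1-i-ri}\,\frac{\theta(t^{i+1})}{\theta(t)}\cdot
a_k^{-r}\prod_{l\ne k}\theta(t^ia_ka_l).
\end{align*}
Here $\theta(t^{i+1})/\theta(t)$ means $1$ for $i=0$. By Lemma \ref{lem:endo} the determinant
is $\prod_{i=0}^{n-1}c_i^{N_{r,n-1-i}}$, and \eqref{eq:N} gives the exponent of $a_k$.
\end{proof}

\begin{prop}\label{prop:qdiff}
Under \eqref{eq:balp}, the quotient $D_{r,n}(T_ka)/\Theta_k(a)$ does not depend on $k$.
\end{prop}

\begin{proof}
By continuity we may assume the hypothesis of Lemma \ref{lem:detnabla} for all $k$. Then
$\nabla:V_{r+1,n-1}\to V_{r+1,n}$ is injective, so its cokernel has dimension $N_{r,n}$. Fix
a basis $\bs\varphi$ of $V_{r+1,n-1}$ of volume $1$, and let $\bs h=(h_\mu)$ range over
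families of $N_{r,n}$ elements of $V_{r+1,n}$. The volume $[\bs h,\nabla\bs\varphi]$ defines
a nonzero alternating form of top degree on the cokernel. By Lemma \ref{lem:nabla},
$\det(I_n(h_\mu g_\nu;a))$ is also an alternating form on the cokernel. Hence
\[
\det\big(I_n(h_\mu g_\nu;a)\big)=C\,[\bs h,\nabla\bs\varphi]
\]
with $C$ independent of $\bs h$. Since
$\Phi_n(z;T_ka)=a_k^n\,\Phi_n(z;a)\prod_ie(a_k,z_i)$, the choice $h_\mu=\iota_{a_k}f_\mu$
and \eqref{eq:volume} give
\[
D_{r,n}(T_ka)=C\,a_k^{nN_{r,n}}\,[\iota_{a_k}\bs f,\nabla\bs\varphi]
=C\,a_k^{nN_{r,n}}\det(\rho_{a_k}\nabla)=C\tau\,\Theta_k(a).\qedhere
\]
\end{proof}

\subsection{Solution of the difference equation}

\begin{prop}\label{prop:const}
If $|p|<|t|^{2n}$, then $L_{r,n}$ has no zeros on $U_{r,n}$, and $D_{r,n}/L_{r,n}$ is
constant there.
\end{prop}

\begin{proof}
On $U_{r,n}$ every argument $u$ of a gamma function in $L_{r,n}$ satisfies $|pq|<|u|<1$. So
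$L_{r,n}$ has neither zeros nor poles, and $R=D_{r,n}/L_{r,n}$ is holomorphic. In the
coordinates $a'=(a_1,\ldots,a_{m-1})$, the set $U_{r,n}$ is the connected Reinhardt domain
\[
|a_k|<1\quad(k<m),\qquad |a_1\cdots a_{m-1}t^{2n-2}|>|pq|.
\]
Thus $R$ is the sum of a Laurent series $\sum_\lambda R_\lambda\,(a')^\lambda$. Proposition
\ref{prop:qdiff} gives $R(T_ka)=R(T_ma)$ under \eqref{eq:balp}. In our coordinates this says
that $R(T_ka')=R(a')$ for $k<m$, on the nonempty subdomain
$|a_1\cdots a_{m-1}t^{2n-2}|>|p|$. Hence $(q^{\lambda_k}-1)R_\lambda=0$ for all $k<m$, and
$R_\lambda=0$ unless $\lambda=0$.
\end{proof}

\section{Computation of the constant}\label{section:4}

Let $r,n\ge1$ and $\zeta=\sqrt{-1}$, and fix $b=(b_1,\ldots,b_{2r+2})\in U_{r-1,n}$. For real
$\sigma<1$ close to $1$, put
\[
a^\sigma=(\sigma\zeta,\sigma\zeta^{-1},b_1,\ldots,b_{2r+1},\sigma^{-2}b_{2r+2}),\qquad
\tilde b=(t\zeta,t\zeta^{-1},b),\qquad
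G=\Gamma(t)\prod_{k=1}^{2r+2}\Gamma(b_k\zeta^{\pm1}).
\]
Then $a^\sigma\in U_{r,n}$ and $\tilde b\in U_{r,n-1}$. All limits below are taken as
$\sigma\uparrow1$.

\subsection{Asymptotic behavior of the integrals}

\begin{lem}\label{lem:poisson}
Let $h$ be holomorphic on $(\bC^\ast)^n$ and $W_n$-invariant. Put
$e_p=\prod_ie(\zeta,z_i;p)$ and $e_q=\prod_ie(\zeta,z_i;q)$. Then:
\begin{enumerate}
\item[\rm(i)] $I_n(e_pe_qh;a^\sigma)\to I_n(h;b)$;
\item[\rm(ii)] $I_n(e_ph;a^\sigma)$ and $I_n(e_qh;a^\sigma)$ are $O(|\log(1-\sigma)|)$;
\item[\rm(iii)] $I_n(h;a^\sigma)/\Gamma(\sigma^2)\to G\,I_{n-1}(h(\zeta,\cdot);\tilde b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi_i=z_i+z_i^{-1}$. By symmetry, each integral over $\bT^n$ is $n$ times the integral
over
\[
S=\{z\in\bT^n\mid |\xi_1|\le|\xi_j|\ \text{ for all } j\}.
\]
The function $\gamma(u)=(1-u)\Gamma(u)$ is holomorphic and nonzero near $|u|=1$, and
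$\gamma(1)=1/\kappa$. On the torus we have
\[
\Gamma(\sigma\zeta^{\pm1}z_j^{\pm1})
=\frac{\gamma(\sigma\zeta^{\pm1}z_j^{\pm1})}{|1+\sigma^2z_j^2|^2},\qquad
\frac1{\Gamma(z_1^{\pm1}z_j^{\pm1})}=\frac{(\xi_1-\xi_j)^2}{\gamma(z_1^{\pm1}z_j^{\pm1})},
\]
and the other factors of $\Phi_n(z;a^\sigma)$ are bounded uniformly in $\sigma$. Moreover
\[
|\xi_j|=|1+z_j^2|\le|1+\sigma^2z_j^2|+(1-\sigma^2)\le2\,|1+\sigma^2z_j^2|.
\]
On $S$ this gives $|\xi_1-\xi_j|\le4|1+\sigma^2z_j^2|$. Therefore
\begin{equation}\label{eq:Q}
\Phi_n(z;a^\sigma)=\frac{Q_\sigma(z)}{|1+\sigma^2z_1^2|^2},
\qquad\text{with $Q_\sigma$ bounded on $S$ uniformly in $\sigma$.}
\end{equation}

Both $e_p$ and $e_q$ vanish when $z_1^2=-1$, so they are $O(|1+\sigma^2z_1^2|)$. The
integrands in (ii) are thus $O(|1+\sigma^2z_1^2|^{-1})$ on $S$, which proves (ii). The
integrand in (i) is uniformly bounded. It tends to $h\,\Phi_n(z;b)$ almost everywhere,
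because $e(\zeta,u;p)e(\zeta,u;q)\Gamma(\zeta^{\pm1}u^{\pm1})=1$ by \eqref{eq:basic}. This
proves (i).

For (iii), fix $z'=(z_2,\ldots,z_n)\in\bT^{n-1}$ with $\xi_2\cdots\xi_n\ne0$. Let
$\sigma\to1$, and let $z_1$ tend to $\zeta$ or to $\zeta^{-1}$. Then eventually $z\in S$, and
\[
\frac{\gamma(\sigma\zeta^{\pm1}z_1^{\pm1})}{\Gamma(z_1^{\pm2})}\to
\frac{\gamma(1)^2\gamma(-1)^2}{\Gamma(-1)^2}=\frac4{\kappa^2},\qquad
\frac{\Gamma(\sigma\zeta^{\pm1}z_j^{\pm1})}{\Gamma(z_1^{\pm1}z_j^{\pm1})}\to1\quad(j\ge2).
\]
In both cases, therefore,
\[
h(z)Q_\sigma(z)\to\frac4{\kappa^2}\,h(\zeta,z')\,\Phi_{n-1}(z';\tilde b)
\prod_k\Gamma(b_k\zeta^{\pm1}).
\]
The Poisson kernel $(1-\sigma^4)/|1+\sigma^2z_1^2|^2$ is positive, has mean $1$, and tends to
$0$ uniformly away from $z_1^2=-1$. Also $(1-\sigma^4)\Gamma(\sigma^2)\to2/\kappa$. We
integrate first over $z_1$, and then over $z'$ by bounded convergence, using \eqref{eq:Q}.
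The result is
\[
\frac1{\Gamma(\sigma^2)}\int_{\bT^n}h\,\Phi_n(z;a^\sigma)\,\omega_n\to
\frac{2n}{\kappa}\prod_k\Gamma(b_k\zeta^{\pm1})
\int_{\bT^{n-1}}h(\zeta,z')\Phi_{n-1}(z';\tilde b)\,\omega_{n-1},
\]
which is (iii).
\end{proof}

\subsection{\boldmath Asymptotic behavior of $D_{r,n}$ and $L_{r,n}$}

\begin{lem}\label{lem:rec}
For $X=D$ and for $X=L$,
\begin{equation}\label{eq:rec}
\Gamma(\sigma^2)^{-N_{r,n-1}}X_{r,n}(a^\sigma)\ \to\
G^{N_{r,n-1}}\,X_{r-1,n}(b)\,X_{r,n-1}(\tilde b).
\end{equation}
\end{lem}

\begin{proof}
Compute $D_{r,n}$ with bases of $\cH^{(p)}_{r-1,n}$ and $\cH^{(q)}_{r-1,n}$ adapted to
$\zeta$. Divide each of the last $N_{r,n-1}$ rows and each of the last $N_{r,n-1}$ columns by
the same square root of $\Gamma(\sigma^2)$, which is of order $(1-\sigma)^{-1/2}$. By Lemma
\ref{lem:poisson}\,(ii) the off-diagonal blocks tend to $0$. By (i) and (iii) the
determinants of the diagonal blocks tend to $D_{r-1,n}(b)$ and
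$G^{N_{r,n-1}}D_{r,n-1}(\tilde b)$.

For $X=L$ the power of $\Gamma(\sigma^2)$ cancels on the left. We put $\sigma=1$ in the other
factors and compare exponents, for $0\le i<n$ and $1\le j\le n$:
\[
\begin{array}{c|c|c}
\text{factor}&\text{left side}&\text{right side}\\ \hline
\Gamma(t^ib_kb_l)&N_{r,n-1-i}&N_{r-1,n-1-i}+N_{r,n-2-i}\\
\Gamma(t^ib_k\zeta^{\pm1})&N_{r,n-1-i}&N_{r,n-1-i}\\
\Gamma(t^j)&rN_{r,n-j}+N_{r,n-1-j}&(r-1)N_{r-1,n-j}+rN_{r,n-1-j}+N_{r,n-j}
\end{array}
\]
In the second row, the right side comes from $G$ if $i=0$ and from $L_{r,n-1}(\tilde b)$ if
$i\ge1$. In the third row, the last term comes from $G$ if $j=1$ and from the pair
$(t\zeta,t\zeta^{-1})$ in $\tilde b$ if $j\ge2$. The two sides agree by \eqref{eq:N}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DL}}

Assume first that $|p|<|t|^{2n}$. This condition persists when $n$ is lowered, and we use
induction on $r+n$. For $n=0$ both sides are $1$. For $r=0$ and $n\ge1$ we have
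\[
L_{0,n}(a)=\prod_{1\le k<l\le4}\Gamma(t^{n-1}a_ka_l)=1=D_{0,n}(a),
\]
because the factors for complementary pairs cancel by $\Gamma(u)\Gamma(pq/u)=1$.

Let $r,n\ge1$. By Proposition \ref{prop:const}, $D_{r,n}=c\,L_{r,n}$ on $U_{r,n}$ for a
constant $c$. The set $U_{r-1,n}$ is nonempty, so we can choose $b$ and apply Lemma
\ref{lem:rec}. By the induction hypothesis, the limit \eqref{eq:rec} is the same for $D$ and
for $L$. It is nonzero, since all its gamma factors have arguments in $|pq|<|u|<1$. Hence
$c=1$.

It remains to remove the restriction on $p$. Fix $q$ and $t$, and regard
$p=a_1\cdots a_mt^{2n-2}/q$ as a function on the connected domain
\[
\{a\in(\bC^\ast)^m\mid |a_k|<1\ (1\le k\le m),\ \ |a_1\cdots a_mt^{2n-2}|<|q|\}.
\]
Both $D_{r,n}$ and $L_{r,n}$ are holomorphic there. For $D_{r,n}$, use the basis $(M_\mu)$
built from $\alpha=e(1,\cdot\,;p)$ and $\beta=e(-1,\cdot\,;p)/e(-1,1;p)$, which is
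holomorphic in $p$. The two functions agree on the nonempty open subset $|p|<|t|^{2n}$, and
hence everywhere. This proves Theorem \ref{thm:DL}, and with it Theorem \ref{thm:main}.
\hfill$\square$

\begin{thebibliography}{99}
\bibitem{A} K.~Aomoto, Jacobi polynomials associated with Selberg integrals,
{\em SIAM J. Math. Anal.} {\bf18} (1987), 545--549.
\bibitem{vDS} J.~F.~van Diejen and V.~P.~Spiridonov, Elliptic Selberg integrals,
{\em Internat. Math. Res. Notices} (2001), no.~20, 1083--1110.
\bibitem{INSl} M.~Ito and M.~Noumi, A generalization of the Sears--Slater transformation and
elliptic Lagrange interpolation of type $BC_n$, {\em Adv. Math.} {\bf299} (2016), 361--380;
arXiv:1506.07267.
\bibitem{INSel} M.~Ito and M.~Noumi, Evaluation of the $BC_n$ elliptic Selberg integral via
the fundamental invariants, {\em Proc. Amer. Math. Soc.} {\bf145} (2017), 689--703;
arXiv:1504.07317.
\bibitem{IN} M.~Ito and M.~Noumi, A determinant formula associated with the elliptic
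hypergeometric integrals of type $BC_n$, {\em J. Math. Phys.} {\bf60} (2019), 071705;
arXiv:1902.10533.
\bibitem{LS} F.~Loeser and C.~Sabbah, \'Equations aux diff\'erences finies et d\'eterminants
d'int\'egrales de fonctions multiformes, {\em Comment. Math. Helv.} {\bf66} (1991), 458--503.
\bibitem{R} E.~M.~Rains, Transformations of elliptic hypergeometric integrals,
{\em Ann. of Math.} (2) {\bf171} (2010), 169--243; arXiv:math/0309252.
\bibitem{RS} E.~M.~Rains and V.~P.~Spiridonov, Determinants of elliptic hypergeometric
integrals, {\em Funct. Anal. Appl.} {\bf43} (2009), 297--311; arXiv:0712.4253.
\bibitem{S} V.~P.~Spiridonov, On the elliptic beta function,
{\em Russian Math. Surveys} {\bf56} (2001), 185--186.
\bibitem{TV} V.~Tarasov and A.~Varchenko, Geometry of $q$-hypergeometric functions, quantum
affine algebras and elliptic quantum groups, {\em Ast\'erisque} {\bf246} (1997);
arXiv:q-alg/9703044.
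\end{thebibliography}

\end{document}
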